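\documentclass[aps,prl,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\V}{\mathcal V_n}
\newcommand{\R}{\mathcal R_n}

\begin{document}
\title{Anomalous Attenuation of Higher-Order Flow in a Unitary Fermi Gas Released from a Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flow harmonics of a unitary Fermi gas released from a deformed box of radius $R_0$ were recently described by a quadratic early-time law and an estimated viscous attenuation proportional to $n^2/R_0$. Here we derive the response from the hydrodynamic equations and go beyond both descriptions. We extend the early-time law through fourth order for any smooth boundary, harmonic order and deformation amplitude, including the axial expansion. For weak deformations of high order we calculate the leading dissipative correction at every scaled time. It is a universal function multiplied by $\Kn\ln(1/\Kn)$, where $\Kn\propto n/R_0$ is the Knudsen number. At fixed time of flight the attenuation instead grows as $n^{5/2}/R_0$ times a logarithm, and the acoustic $n^2/R_0$ term is subleading. We obtain both coefficients in closed form. The anomalous power arises in the diffusive layer at the head of the rarefaction wave.
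\end{abstract}
\maketitle

An expanding fluid turns the shape of its source into anisotropic flow \cite{Ollitrault}. In heavy-ion physics, the viscous suppression of the $n$th harmonic is often modeled as the damping of a sound wave of wave number $n/R$. This gives an exponent proportional to $n^2/R$, known as acoustic scaling \cite{Staig,Lacey}.

The unitary Fermi gas allows a clean test of this picture. Its sound diffusivity has been measured \cite{Patel}, and its release from a flat wall follows Riemann's rarefaction wave \cite{Wolf}. Yu \emph{et al.} \cite{Yu} have now tracked harmonics up to $n=7$ after release from a deformed box. They found a common response $1-\frac3{10}\tau^2$ up to scaled time $\tau\approx1$. At later fixed $\tau$ they fitted an $n^2/R_0$ attenuation, which they interpreted with a single-mode damping estimate.

Related problems are known in gas dynamics. Greenspan and Butler treated symmetric expansion into vacuum \cite{Greenspan}. Velikovich and co-workers solved the inviscid, weakly rippled planar rarefaction wave and found its areal-mass oscillations \cite{Velikovich}. Burgers profiles and logarithmic corrections occur in the theory of weak one-dimensional viscous rarefactions \cite{Szepessy}. To our knowledge, the dissipative response of a rippled rarefaction into vacuum has not been calculated.

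Here we calculate that response and show that a sharp edge changes the exponent of acoustic scaling. We also give the early-time law for arbitrary shapes. The main results are Eqs.~(\ref{shape}), (\ref{fixedtau}) and (\ref{late}). They are derived by series and matched asymptotic expansions of the fluid equations, with remainders estimated by power counting.

\textit{Model.}---The gas starts at rest inside the boundary $R(\varphi)=R_0(1+a\cos n\varphi)$, with a transversely uniform density $\rho_0$ and sound speed $c$. As in Ref.~\cite{Yu}, the observable is the mass average $\V=-\langle\cos n\varphi\rangle$. We define
\begin{equation}
\R=\frac{\V(t)}{\V(0)},\qquad k=\frac n{R_0},\qquad \tau=kct,\qquad \Kn=\frac{Dk}{c}.
\end{equation}
In an axial trap, $\rho_0$ and $c$ depend on $z$, and $\tau$ is defined with $c_s=\langle c^2\rangle^{1/2}$.

We use one-fluid hydrodynamics with shear viscosity $\eta$, thermal conductivity $\kappa_T$ and no bulk viscosity. Along an isentrope, $P\propto\rho^{5/3}$ and $T\propto\rho^{2/3}$. The amplitude of a sound wave decays as $e^{-Dk^2t}$, where
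\begin{equation}
D=\frac{2\eta}{3\rho}+\frac{2\kappa_TT}{9\rho c^2}
\end{equation}
is half the sound diffusivity. By scale invariance, $D$ is $\hbar/m$ times a function of the entropy per particle. It is therefore constant throughout an isentropic rarefaction. We take the wall to be no thicker than of order $D/c$.

In the derivations we set $\rho_0=c=1$. A flat wall at $x=0$ then releases the fan
\begin{equation}
x=(3-4s)t,\quad \rho=s^3,\quad u=3(1-s),\quad P=\tfrac35s^5 .
\label{fan}
\end{equation}
The local sound speed $s$ runs from $1$ at the head of the wave to $0$ at the vacuum front.

\textit{Early-time response for any shape.}---Consider any smooth cross section, with outward normal $\nu$ and curvature $\kappa$, in an axial trap of frequency $\omega_z$ that is also switched off at $t=0$. Let $I(t)=\int\rho f\,d^3r$, where $f$ depends on the transverse coordinates, and put $Q=3\partial_\nu^2f-\nabla^2f$. In ideal flow,
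\begin{align}
I(t)-I(0)=\int\!dz\,\rho_0\oint\!dl\,\Big\{&\frac{3c^2t^2}{10}\Big(1-\frac{\omega_z^2t^2}{18}\Big)\partial_\nu f+\frac{c^3t^3}{30}Q\nonumber\\
&+c^4t^4\Big[\frac{\partial_\nu^3f}{28}+\frac{3\,\partial_\nu\nabla^2f}{280}-\frac{\kappa Q}{1960}\Big]\Big\}+O(t^5).
\label{shape}
\end{align}
The singularity of $f=\cos n\varphi$ on the axis can be smoothed by a radial cutoff, because the gas there is still transversely uniform.

To derive this, we combine mass and momentum conservation into
\begin{equation}
\ddot I=\int(\rho u_iu_j\partial_i\partial_jf+P\nabla^2f)\,d^3r .
\label{virial}
\end{equation}
The interior dilates axially by a factor $b$ with $\ddot b=\omega_z^2b^{-5/3}$. Hence $\int P\,dz\propto b^{-2/3}\simeq1-\omega_z^2t^2/3$, which gives the first term of Eq.~(\ref{shape}).

The fan has thickness $O(t)$, so it is needed only to relative order $t$. Axial and tangential motion enter at relative order $t^2$. What remains is
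$[\partial_t+(u\pm\rho^{1/3})\partial_x](u\pm3\rho^{1/3})=\mp\kappa u\rho^{1/3}$,
with $x$ the normal distance from the wall. The solution that joins the gas at rest is
\begin{align}
x&=(3-4s)t-\kappa t^2s^2\ln s,\nonumber\\
\rho^{1/3}&=s-\kappa t\left[\tfrac32s(1-s)+s^2\ln s\right],\\
u&=3(1-s)-\kappa t\left[\tfrac32s(1-s)+3s^2\ln s\right].\nonumber
\end{align}
Let $\Delta P=P-\frac35\Theta(-x)$. Integrating with the measure $(1+\kappa x)dx$ gives, through order $t^2$,
\begin{equation}
\int\!\Delta P=-\frac13\int\!\rho u^2=-\frac t5+\frac{3\kappa t^2}{490},\qquad
\int\!x\,\Delta P=\frac{9t^2}{70},\qquad \int\!x\rho u^2=\frac{3t^2}7 .
\end{equation}
The first equality expresses energy conservation. Expanding the derivatives of $f$ in Eq.~(\ref{virial}) to first order in $x$ and integrating twice in time yields Eq.~(\ref{shape}).

Two limits are explicit. For $a\to0$ and $R_0=1$, the boundary integrals of $\partial_\nu f$, $Q$, $\partial_\nu^3f$, $\partial_\nu\nabla^2f$ and $\kappa Q$ equal $\pi an^2$ times $-1$, $5$, $-6$, $n^2-4$ and $n^2+4$. With $m_j=\langle c^j\rangle/c_s^j$,
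\begin{equation}
\R=1-\frac{3\tau^2}{10}+\frac{m_3\tau^3}{6n}
+\left[m_4\Big(\frac1{98}-\frac{127}{490n^2}\Big)+\frac{\omega_z^2R_0^2}{60n^2c_s^2}\right]\tau^4+O(\tau^5).
\label{weak}
\end{equation}
The first two terms are the law of Ref.~\cite{Yu}. Even without viscosity, different harmonics separate at order $\tau^3$ and different radii at order $\tau^4$.

For $n\to\infty$ at fixed $na$, the cubic term vanishes. Put $\zeta=\sqrt{1+n^2a^2}$. The last three boundary integrals become $\pi an^4$ times $1-2/[\zeta(1+\zeta)]$, $1$ and $3/\zeta-4/(1+\zeta)$. The coefficient of $\tau^4$ is then
\begin{equation}
\frac{m_4}{1960}\Big(91-\frac{143}\zeta+\frac{144}{1+\zeta}\Big)=\frac{m_4}{98}\Big(1+\frac{107}{40}n^2a^2+\cdots\Big).
\label{amp}
\end{equation}
At fixed $a$, ideal nonlinearity thus slows the inversion of the anisotropy by an amount that starts as $n^2$.

\textit{Ideal response at later times.}---We now take linear response in $a$ and an axially uniform gas. For $n\to\infty$ at fixed $\tau$, the wall becomes a plane with a ripple $\cos ky$, and $\R$ is the normalized modulation of $\int\rho\,dx$. We set $k=1$ until the section on harmonic scaling.

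We will need the ripple on a displaced simple wave, given by Eq.~(\ref{fan}) with $x=(3-4s)t+H(s)$. The perturbed velocity potential $\chi\cos y$ obeys
$d_t(s^{-2}d_t\chi)=\rho^{-1}\partial_x(\rho\,\partial_x\chi)-\chi$, where $d_t$ is the material derivative. In the coordinates $(t,s)$ we have $\partial_x=-J^{-1}\partial_s$ and $d_t=\partial_t-(s/J)\partial_s$, with $J=4t-H'$. This equation and mass conservation become
\begin{equation}
J(\chi_{tt}+s^2\chi)=2(s\partial_s-1)\chi_t,\qquad \dot{\mathcal R}_n=\int_0^1s^3J\chi\,ds .
\label{wave}
\end{equation}
At early times the ripple merely translates the fan, so $\chi\to\chi_0=-3(1-s)$ per unit amplitude. At the head, $\chi=0$.

For $H=0$, the series $\chi=\sum_j t^{2j}\chi_j(s)$ gives $j(4j-1-s\partial_s)\chi_j=-s^2\chi_{j-1}$. The moments $M_j(p)=\int_0^1s^{p-1}\chi_j\,ds$ obey $j(p+4j-1)M_j(p)=-M_{j-1}(p+2)$, so
\begin{equation}
M_j(p)=\frac{3(-1)^{j+1}}{j!\,(p+2j)(p+2j+1)\prod_{i=1}^j(p+2j+2i-1)} .
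\end{equation}
Setting $p=4$ gives $\R=F(\tau)$, with the entire function
\begin{equation}
F(\tau)=\sum_{j\ge0}\frac{3\,(2j+1)!!\,(-\tau^2)^j}{(2j+3)(j+1)!\,(4j-1)!!}
=1-\frac{3\tau^2}{10}+\frac{\tau^4}{98}-\frac{\tau^6}{7128}+\cdots .
\label{F}
\end{equation}
This ideal planar solution is a special case of the theory in Ref.~\cite{Velikovich}, and it serves as our baseline. Its coefficient $1/98$ independently confirms Eq.~(\ref{weak}). It vanishes at $\tau=1.95$ and has its first extremum, $F=-1.95$, at $\tau=4.93$.

In the variables $\mathsf U=s^{-2}$ and $\mathsf V=t^2s^4$, Eq.~(\ref{wave}) with $H=0$ reads $\partial_{\mathsf U}\partial_{\mathsf V}(s\chi)=-s\chi/2$. Therefore
\begin{equation}
\chi=\frac3s\int_s^1(1-2s')\,J_0\Big(\sqrt2\,\tau s\sqrt{1-s^2/s'^2}\Big)ds' .
\label{bessel}
\end{equation}
For $\tau\gg1$ the endpoint $s'=1$ gives a wave of phase $Z=\sqrt2\,\tau s\sqrt{1-s^2}$. Stationary phase at $s^2=1/2$ then yields $F\simeq(12/\tau)\sin(\tau/\sqrt2)$. The late signal is thus carried by one sound ray, which comes from the head of the fan.

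\textit{Dissipation at fixed scaled time.}---In the same planar limit, at any fixed $\tau$,
\begin{equation}
\R=F(\tau)+\Kn\ln(1/\Kn)\,G(\tau)+O(\Kn),
\label{fixedtau}
\end{equation}
where $G$ is the universal function in Eq.~(\ref{G}).

We first correct the flat fan. Let $U=(\rho,\rho u,E)$ be the conserved densities and $\mathsf A$ the Jacobian of their Euler flux. The dissipative term is $\partial_x\mathcal Q$, with $\mathcal Q=(0,\frac43\eta u_x,\frac43\eta uu_x+\kappa_TT_x)$. To first order, $W=\int_{-\infty}^x\delta U\,dx$ obeys $W_t+\mathsf AW_x=\mathcal Q$. Since $\mathcal Q\propto1/t$ at fixed $\xi=x/t$, we have $W=W_1(\xi)\ln(t/D)+W_0(\xi)$, with
\begin{equation}
(\mathsf A-\xi)W_1'=0,\qquad W_1+(\mathsf A-\xi)W_0'=t\mathcal Q .
\end{equation}
The first equation gives $W_1=\int_s^1h(s')\,\partial_{s'}U\,ds'$. This is a displacement of the fan by $h(s)\ln(t/D)$. We allow a point contribution at $s=1$ to represent the thin head layer.

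We contract the second equation with the left null vector of $\mathsf A-\xi$, defined by $\mathsf L\cdot\delta U=\delta P-\rho s\,\delta u$. From Eq.~(\ref{fan}), $\mathsf L(s)\cdot\partial_{s'}U=18s'^4-12ss'^3$. Also $T_x=-2Tu_x/(3s)$ and $u_x=3/(4t)$, so $\mathsf L\cdot\mathcal Q=\frac23\kappa_TT_x-\frac43s\eta u_x=-3Ds^4/(2t)$. Hence
\begin{equation}
\int_s^1h(s')(18s'^4-12ss'^3)\,ds'=-\tfrac32Ds^4 .
\end{equation}
This Volterra equation has the unique solution
\begin{equation}
h=D\Big[\frac3s-\frac3{2s^2}-\frac14\delta(1-s)\Big],
\label{h}
\end{equation}
where the delta function has full weight inside the fan. Viscosity and heat conduction enter only through $D$. As a check, $\int hs^3ds=\int hs^4ds=0$, which is momentum and energy conservation in the frame of the vacuum front. A mass $\frac34D\ln(t/D)$ is transferred to that front.

The logarithm builds up during $D\ll t\ll1$, while the ripple is still a local translation. The dissipative terms evaluated on the ideal flow contain no $\ln D$. The coefficient of $\ln(1/D)$ therefore solves the Euler equations, and we may use Eq.~(\ref{wave}) with $H=h\ln(1/\Kn)$.

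Writing $\delta\chi=\Kn\ln(1/\Kn)\sum_{j\ge1}t^{2j-1}\psi_j$, with $\psi_0=0$, we find
\begin{equation}
2(2j-1)(4j-3-s\partial_s)\psi_j+4s^2\psi_{j-1}=j\,(h'/D)(s\partial_s-1)\chi_j .
\end{equation}
For $j\ge1$ we have $\chi_j(1)=\chi_j'(1)=0$ and $\chi_j''(1)=3\delta_{j1}$. The moments $N_j(p)=\int_0^1s^{p-1}\psi_j\,ds$ thus satisfy
\begin{align}
2(2j-1)(p+4j-3)N_j(p)={}&\tfrac34\delta_{j1}-4N_{j-1}(p+2)\nonumber\\
&-3j\left[(p-2)M_j(p-3)-(p-1)M_j(p-2)\right].
\label{N}
\end{align}
The second of Eqs.~(\ref{wave}) now gives
\begin{align}
G(\tau)&=\sum_{j\ge1}\frac{4N_j(4)-3M_j(1)+3M_j(2)}{2j+1}\,\tau^{2j+1}\nonumber\\
&=\frac{107}{2000}\tau^3-2.657\times10^{-3}\tau^5+4.079\times10^{-5}\tau^7-3.31\times10^{-7}\tau^9+\cdots .
\label{G}
\end{align}
There is no $j=0$ term, because $\int\rho u\,dx=3t/5$ holds exactly at any viscosity. The mass at the front does not affect the other terms, because $\chi_j(0)=0$ for $j\ge1$.

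Summing the series at $\tau=4.93$ shows that the first peak is reduced by the factor $1-0.54\,\Kn\ln(1/\Kn)$. The $O(\Kn)$ remainder is not universal, since the wall profile and the first few collisions add their own displacement of order $D$.

\textit{Harmonic scaling of the attenuation.}---For $\tau\gg1$, the leading terms without a logarithm also become universal. Let $e^{-\mathcal D_n}$ be the amplitude of the oscillation at phase $\tau/\sqrt2$, divided by its ideal value. Then, for $\lambda\ll1$,
\begin{equation}
\boxed{\;\mathcal D_n=\frac{\lambda}{\sqrt2}\Big(\ln\frac1\lambda+C+\frac{5\pi}4\Big)+\frac{4+\pi}8\,\Kn\,\tau,\qquad
\lambda=\frac{\sqrt\pi}{2^{19/4}}\,\Kn\,\tau^{3/2}\;}
\label{late}
\end{equation}
Here $C=\frac32\ln\pi+3\ln2-3-\frac52\gamma_E=-0.6465$, and $\gamma_E$ is Euler's constant. The omitted terms are of order $\Kn\,\tau^{1/2}$ and $\lambda^{3/2}$, up to logarithms.

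We first follow the ray that is observed at time $t_f$, with $\tau=kt_f$. Rays are straight lines through $(\mathsf U,\mathsf V)=(1,0)$. In terms of $v=\sqrt{1-s^2}/s$, this ray and its wave number $k_x=\partial_xZ$ satisfy
\begin{equation}
t=\frac{t_f}2v(1+v^2),\qquad k^2+k_x^2=k^2\frac{(1+3v^2)^2}{8v^2(1+v^2)} .
\end{equation}
The damping accumulated after a time $t_1\ll t_f$ is
\begin{equation}
\int_{t_1}^{t_f}\!D(k^2+k_x^2)\,dt=\frac{\Kn\,\tau}{16}\int_{v_1}^1\!\Big(27v^2+\frac1{v^2}+\frac8{1+v^2}\Big)dv
\simeq\frac{D\tau^2}{32t_1}+\frac{4+\pi}8\Kn\,\tau .
\label{ray}
\end{equation}
This diverges as $t_1\to0$. The ray starts close to the head, at distance $X=x+t\simeq8t^3/t_f^2$, where $k_x\gg k$. Ray theory fails when $Z\simeq k\sqrt{Xt}$ is of order one, that is, at $kt\sim\tau^{1/2}$ and $X/t\sim1/\tau$.

In that region the wave is weak and nearly planar. The background $w=4(1-s)$ obeys the Burgers equation $w_t+ww_X=Dw_{XX}$, and the ripple obeys the linearized equation of nonlinear sound beams \cite{Kuznetsov},
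\begin{equation}
\partial_X(\chi_t+w\chi_X-D\chi_{XX})=-\tfrac12k^2\chi,\qquad
w=-2D\,\partial_X\ln\operatorname{erfc}\frac X{\sqrt{4Dt}} .
\label{layer}
\end{equation}
This $w$ is the self-similar solution that decays exponentially ahead of the wave and matches $X/t$ behind it. For $D=0$, Eq.~(\ref{layer}) is the $s\to1$ limit of Eq.~(\ref{wave}). For $X\gg\sqrt{Dt}$,
\begin{equation}
w\simeq\frac Xt+\frac{2D}X,\qquad \int_{-\infty}^X\!w\,dX\simeq\frac{X^2}{2t}+D\mathcal L,\qquad \mathcal L=\ln\frac{\pi X^2}{Dt}.
\label{tail}
\end{equation}
The term $D\mathcal L$ independently reproduces the delta function in Eq.~(\ref{h}).

We expand $\chi=-\frac34\sum_j(-k^2/2)^jw_j$ with $w_0=w$, so that $(\partial_t+w\partial_X-D\partial_X^2)w_j=\int_{-\infty}^Xw_{j-1}\,dX$. To first order in $D$, for $j\ge1$,
\begin{equation}
w_j=\alpha_jt^{j-1}X^{j+1}+D\beta_jt^jX^{j-1}(\mathcal L+e_j).
\end{equation}
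By self-similarity, integration constants other than the one in Eq.~(\ref{tail}) first enter at order $D^{3/2}$. Substitution gives
\begin{equation}
\alpha_j=\frac1{2^jj!(j+1)!},\qquad \beta_j=\frac1{(j-1)!(2j-1)!!},\qquad e_1=-\frac32,
\end{equation}
and, for $j\ge2$,
\begin{equation}
e_j-e_{j-1}=-\frac2{j-1}-\frac1{2j-1}+\Big(1-\frac2j\Big)g_j,\qquad g_j=\frac{(2j-3)!!}{(2j)!!}.
\end{equation}
From $\sum_{j\ge1}g_jx^j=1-\sqrt{1-x}$ we have $\sum g_j=1$ and $\sum g_j/j=2-2\ln2$. At large $j$, therefore,
\begin{equation}
\frac{\beta_j}{\alpha_j}=\sqrt\pi\,j^{5/2}[1+O(j^{-1})],\qquad
e_j=-\frac52(\ln j+\gamma_E)+3\ln2-3-\frac1{\sqrt{\pi j}}+O(j^{-1}).
\end{equation}

The ideal terms sum to a multiple of $(X/t)J_1(Z)/Z$. The coefficients continue analytically in $j$, so the full series can be written as a Mellin--Barnes integral. For $Z\gg1$, its $e^{iZ}$ part comes from the saddle point $j=iZ/2$. Dissipation multiplies this part by $1+(Dt/X^2)(\beta_j/\alpha_j)(\mathcal L+e_j)$ evaluated at the saddle, which is
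\begin{equation}
1+\lambda e^{5\pi i/4}\Big(\ln\frac1\lambda+C-\frac{5\pi i}4\Big)+\frac{Dk^2t^2}{4X},\qquad
\lambda=\sqrt\pi\,\frac{Dt}{X^2}\Big(\frac Z2\Big)^{5/2}.
\label{match}
\end{equation}
On the ray $X=8t^3/t_f^2$, this $\lambda$ is constant and takes the value in Eq.~(\ref{late}). At $t=t_1$ the last term equals $D\tau^2/(32t_1)$. It cancels the divergent term of Eq.~(\ref{ray}), so the matching time drops out. The modulus of the combined factor gives Eq.~(\ref{late}).

Corrections to Eq.~(\ref{layer}) have relative size $X/t\sim1/\tau$. A nonuniversal displacement of order $D$ changes the wave by $k_xD\lesssim\Kn\,\tau^{1/2}$. Both lie within the stated remainder.

The two dissipative calculations can be checked against each other. The $\delta_{j1}$ term of Eq.~(\ref{N}), which comes from the head, contributes $\frac32\sum_{j\ge1}(-2)^{j-1}\tau^{2j+1}/(4j+1)!!$ to $G$. At large $\tau$ this tends to $-3\sqrt\pi\,2^{-11/4}\tau^{1/2}\cos(\tau/\sqrt2-\pi/4)$. Applying the logarithmic term of Eq.~(\ref{match}) to $(12/\tau)\sin(\tau/\sqrt2)$ gives the same amplitude and phase.

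At a fixed time of flight with $1/n\ll ct/R_0\ll1$, the two terms of Eq.~(\ref{late}) are set by
\begin{equation}
\lambda=0.066\,\frac Dc\Big(\frac{ct}{R_0}\Big)^{3/2}\frac{n^{5/2}}{R_0},\qquad
\frac{4+\pi}8\Kn\,\tau=0.89\,\frac Dc\,\frac{ct}{R_0}\,\frac{n^2}{R_0}.
\end{equation}
Wall curvature changes the ray by a relative amount $O(ct/R_0)$. It does not change these powers of $n$, because ray paths are independent of the magnitude of the wave vector. For $D\ll cR_0$, dissipation therefore becomes important at $n\sim(cR_0/D)^{2/5}$, before the acoustic estimate $n\sim(cR_0/D)^{1/2}$ is reached.

\textit{Relation to the measured attenuation.}---Reference~\cite{Yu} compares harmonics at fixed $\tau$. Its $n^2/R_0$ estimate assumes that the cloud has expanded far beyond $R_0$. At large $n$ this no longer holds, and the same estimate becomes proportional to $n/R_0$. Equation~(\ref{fixedtau}) shows that the leading term has an additional logarithm, and it fixes the coefficient at every $\tau$.

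The existing data have $n\le7$ and $na$ up to $1.75$. They lie outside the range of Eqs.~(\ref{fixedtau}) and (\ref{late}), so we neither predict nor dispute the fitted slopes. However, Eqs.~(\ref{weak}) and (\ref{amp}) show that the ideal response in that geometry already depends on both $n$ and $R_0$. At $na=1.75$, the coefficient in Eq.~(\ref{amp}) is $3.4$ times its linear value. Such ideal contributions must be removed before a slope is interpreted as a viscosity.

\emph{Conclusions.---}We have extended the quadratic law of higher-order flow through fourth order for any smooth box. For weak deformations of high order, we have replaced the single-mode damping estimate with explicit laws whose only transport input is the sound diffusivity. The attenuation scales as $\Kn\ln(1/\Kn)$ at fixed scaled time, and as $n^{5/2}/R_0$ times a logarithm at fixed time of flight. These laws could be tested in a long box with sharp, shallow ripples, above the superfluid transition. Strong damping ($\lambda\gtrsim1$), times beyond $R_0/c$, superfluid counterflow and the dilute wings of an axially trapped cloud remain to be treated.

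\end{document}
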